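\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{tho}{Theorem}[section]
\newtheorem{lem}[tho]{Lemma}
\newtheorem{pro}[tho]{Proposition}
\newtheorem{rem}[tho]{Remark}
\newtheorem{hyp}[tho]{Assumption}
\newcommand{\ud}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of convergence in density]
{A Short Proof of Convergence in Density of the Splitting AVF Scheme
for the Stochastic Langevin Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cui, Hong and Sheng proved that the splitting averaged vector field (AVF) scheme
for the stochastic Langevin equation converges with order one, both strongly and in density.
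In this article, we give a short proof of these results, under the same assumptions
and for the same range of exponents.
A single Gronwall lemma yields the regularity of the scheme and its convergence rate
in all Malliavin--Sobolev norms.
Uniform non-degeneracy is obtained by steering the linearized scheme along a cubic polynomial,
so that H\"ormander's theorem is not needed.
We also prove the required comparison of Donsker's delta functions,
using only textbook Malliavin calculus.
\end{abstract}

\maketitle

\section{Introduction}

The approximation of the density of a stochastic differential equation by time discretization
is a classical subject when the coefficients have bounded derivatives.
In \cite{BT96}, the authors expand the density error of a slightly perturbed Euler scheme
in powers of the stepsize. The authors in \cite{HW96} show how a rate of convergence in
Malliavin--Sobolev norms is transferred to Donsker's delta functions.
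The assumption of bounded derivatives fails for the stochastic Langevin equation
\begin{equation}\label{SDE}
\ud P=-\nabla F(Q)\,\ud t-vP\,\ud t+\sigma\,\ud W_t,\qquad \ud Q=P\,\ud t,\qquad t\in[0,T],
\end{equation}
as soon as the potential $F:\R^m\to\R$ is superquadratic.
Here $v>0$, $\sigma\in\R^{m\times d}$, $W$ is a $d$-dimensional Wiener process,
and $X=(P,Q)$ starts from a deterministic point $X_0$.
For this equation, Cui, Hong and Sheng \cite{CHS} introduced the splitting AVF scheme
$X_n=(P_n,Q_n)$, given for $h=T/N$ and $t_n=nh$ by
\begin{equation}\label{AVF}
\left\{
\begin{aligned}
&\bar P_{n+1}=P_n-h\int_0^1\nabla F\big(Q_n+\tau(Q_{n+1}-Q_n)\big)\,\ud\tau,\\
&Q_{n+1}=Q_n+\frac h2\big(\bar P_{n+1}+P_n\big),\\
&P_{n+1}=e^{-vh}\bar P_{n+1}+\xi_n,\qquad
\xi_n=\int_{t_n}^{t_{n+1}}e^{-v(t_{n+1}-s)}\sigma\,\ud W_s .
\end{aligned}
\right.
\end{equation}
They proved the two theorems below, the second being their main result.
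The assumptions and the bound $h_0$ on the stepsize are given in Subsection \ref{S23}.

\begin{tho}\label{strong}
Let Assumption \ref{A1} hold and $1\le p<\infty$. Then there is a constant $C$ such that
for all $h=T/N\le h_0$,
\[
\max_{n\le N}\|X_n-X(t_n)\|_{L^{p}(\Omega;\R^{2m})}\le Ch.
\]
\end{tho}

\begin{tho}\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold. Let $\beta\ge0$, $1<p<\infty$, $1/p+1/q=1$,
and let $\alpha>\beta+2m/q+1$ be real. Then there is a constant $C$ such that
for all $h=T/N\le h_0$,
\[
\sup_{y\in\R^{2m}}\big\|(1-\Delta)^{\beta/2}\delta_y\circ X_N
-(1-\Delta)^{\beta/2}\delta_y\circ X(T)\big\|_{-\alpha,p}\le Ch.
\]
\end{tho}

In \cite{CHS}, the strong rate is first shown to be $1/2$ and is then raised to $1$ by a
Malliavin integration by parts. Three separate inductions control the Malliavin derivatives
of the exact solution, of the scheme, and of the error.
The last two steps of the scheme give a bound of order $h^{-3}$ for the inverse of its
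Malliavin covariance matrix. This bound is made uniform with the help of H\"ormander's theorem
for $X(T)$ and a lemma from \cite{HW96}, and a further result of \cite{HW96} ends the proof.
The recent study \cite{DLJS} of generalized Langevin equations follows the same overall plan.
This leads to two questions:

\textit{{\rm(i)} Can the rate one be reached directly, in all Malliavin--Sobolev norms at once?}

\textit{{\rm(ii)} Can uniform non-degeneracy be read off from the scheme itself?}

For question (i), we add up the local errors before taking any norm.
The local errors of size $h^{3/2}$ then combine into Wiener integrals of size $h$,
and a pathwise Gronwall inequality gives the rate one.
The linear equation for the error keeps its form under Malliavin differentiation.
One lemma therefore handles all derivatives, of the error and of the scheme alike.
The use of exponential moments to control a random Gronwall factor is taken from
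\cite{HJ20,CHS}, and the use of energy conservation to obtain them from \cite{CHS}.
We mention that the authors in \cite{DW24} prove strong order one without Malliavin calculus
for a stopped tamed Euler scheme, by means of perturbation estimates based on It\^o's formula.

For question (ii), we observe that in the linearized scheme the path of the position
can be prescribed, after which the momentum and the noise are found by substitution.
A cubic path reaches any terminal value at a cost that does not deteriorate as $h\to0$.
This is a pathwise lower bound for the covariance matrix.
Explicit controls of this kind are known from Bismut formulas for kinetic diffusions
\cite{GW12,WZ13}. In discrete time, the authors in \cite{CM,BCS} prescribe the difference of two
Langevin chains with Lipschitz force and solve for the noise, in order to bound a total variation
distance. We apply their device to the linearization of the implicit scheme \eqref{AVF}.

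The exact solution then inherits its Malliavin regularity and its non-degeneracy from the scheme,
and needs no Malliavin analysis of its own.
The last ingredient, Proposition \ref{compare}, is due to Hu and Watanabe \cite{HW96}.
We include a short proof of it, so that no result of \cite{CHS} or \cite{HW96} is assumed.

The paper is arranged as follows. Section \ref{S2} collects the standard facts that we use
and the assumptions. Section \ref{S3} bounds the energy of the exact solution.
Section \ref{S4} treats the exponential integrability and the Malliavin regularity of the scheme.
Theorems \ref{strong} and \ref{main} are proved in Sections \ref{S5} and \ref{S6}, respectively.

\section{Preliminaries}\label{S2}

We write $|\cdot|$ for Euclidean, Hilbert and Hilbert--Schmidt norms, and $\|\cdot\|_p$ for the
norm of $L^p(\Omega)$. The space $C_p^\infty$ consists of the smooth functions whose derivatives
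of all orders $k\ge0$ grow at most polynomially. A family is \emph{bounded in $C_p^\infty$} if,
for each order, one polynomial bound serves the whole family.
Constants $C,c>0$ may change from line to line, but do not depend on $h$, $n$, $t$, $y$ or $\omega$.

\subsection{Malliavin calculus on the Wiener space}
Let $\HH=L^2([0,T];\R^d)$, let $D$ be the Malliavin derivative and $D^*$ its adjoint.
For random variables with values in a separable Hilbert space, $\DD^{k,p}$ is the usual
Sobolev space with norm $\|Z\|_{k,p}=\sum_{j=0}^k\|D^jZ\|_p$, and
$\DD^\infty=\bigcap_{k,p}\DD^{k,p}$.

Let $Z$ depend on $h$ and possibly on other parameters such as $n$ or $t$, and let $\rho=\rho(h)>0$.
We write
\[
Z=\cO_k(\rho)\quad\text{if}\quad \|Z\|_{k,p}\le C(p)\,\rho\quad\text{for every }p<\infty,
\]
uniformly in all parameters, and $Z=\cO_\infty(\rho)$ if this holds for every integer $k\ge0$.
The Leibniz rule, the chain rule, and the inequalities of H\"older and Minkowski give the
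following rules, which we use without comment.
\begin{itemize}
\item $\cO_k(\rho)\,\cO_k(\rho')=\cO_k(\rho\rho')$, and averaging over a parameter preserves $\cO_k(\rho)$.
\item If $Z,Z'=\cO_k(1)$ are finite-dimensional and $\phi$ runs through a bounded family in
$C_p^\infty$, then $\phi(Z)=\cO_k(1)$. If also $Z-Z'=\cO_k(\rho)$, then $\phi(Z)-\phi(Z')=\cO_k(\rho)$.
\item A Wiener integral whose deterministic integrand is bounded by $C\rho$ is $\cO_\infty(\rho)$.
\end{itemize}
We also need four facts from \cite[Sections 1.5 and 2.1]{Nu06}, in which $1<p<\infty$ and $1/p+1/q=1$.
\begin{itemize}
\item[(M1)] If $Z_i\to Z$ in $L^p$ and $\sup_i\|Z_i\|_{k,p}\le C$, then $Z\in\DD^{k,p}$ and $\|Z\|_{k,p}\le C$.
\item[(M2)] $\|D^*U\|_{k,p}\le C\|U\|_{k+1,p}$ for $\HH$-valued $U\in\DD^{k+1,p}$.
\item[(M3)] If a random matrix $\gamma\in\DD^\infty$ has an inverse with moments of all orders,
then $\gamma^{-1}\in\DD^\infty$ and $D\gamma^{-1}=-\gamma^{-1}(D\gamma)\gamma^{-1}$.
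\item[(M4)] Let $L$ be the generator of the Ornstein--Uhlenbeck semigroup, which is contractive on $L^p$.
For real $\alpha$, the space $\DD^{\alpha,p}$ is defined by the norm $\|(1-L)^{\alpha/2}Z\|_p$.
For integers $\alpha\ge0$ this norm is equivalent to the one above (Meyer's inequalities).
Moreover $\DD^\infty$ is dense in $\DD^{\alpha,p}$, and $\DD^{-\alpha,p}=(\DD^{\alpha,q})'$.
\end{itemize}
Intermediate orders will be reached by the classical moment inequality:
for $Z\in L^p$, integers $k\ge0$ and $0<\eta<1$,
\begin{equation}\label{moment}
\|Z\|_{-2k-2\eta,p}\le C\|Z\|_{-2k,p}^{1-\eta}\,\|Z\|_{-2k-2,p}^{\eta}.
\end{equation}
To recall its proof, put $B=1-L$ and $Z'=B^{-k}Z$. Contractivity gives
$\|(\lambda+B)^{-1}Z'\|_p\le\min\{\lambda^{-1}\|Z'\|_p,\,2\|B^{-1}Z'\|_p\}$.
Insert this in $B^{-\eta}=\frac{\sin\pi\eta}{\pi}\int_0^\infty\lambda^{-\eta}(\lambda+B)^{-1}\ud\lambda$
and split the integral at $\lambda=\|Z'\|_p/\|B^{-1}Z'\|_p$.

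\subsection{Regularity of probability laws}
An $\R^{2m}$-valued $Y\in\DD^\infty$ is \emph{non-degenerate} if its Malliavin covariance matrix
$\gamma_Y=(\langle DY^i,DY^j\rangle_\HH)_{i,j}$ has an inverse with moments of all orders.
For such $Y$ and a tempered distribution $S$, Watanabe's composition $S\circ Y$
(see \cite{Wa87}) is the generalized Wiener functional characterized by two properties.
It equals $S(Y)$ when $S$ is a Schwartz function, and for each $G\in\DD^\infty$ the pairing
$\E[G\cdot S\circ Y]$ is continuous in $S\in\mathcal S'(\R^{2m})$.
In particular $\E[\delta_y\circ Y]$ is the density of $Y$ at $y$.

\subsection{Main assumptions}\label{S23}
The hypotheses are those of \cite{CHS}. We include in the first one the lower bound on
$\nabla^2F$, which is a standing assumption there.

\begin{hyp}\label{A1}
$F\in C_p^\infty(\R^m)$ and $\nabla^2F\ge-KI$ for some $K\ge0$. There are integers $l_i\ge1$ and
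constants $C_1,C_2,C_3,\epsilon>0$, with all exponents $2l_i-\epsilon$ nonnegative, such that
for $Q=(Q^1,\dots,Q^m)\in\R^m$,
\begin{gather*}
C_1\sum_{i=1}^m|Q^i|^{2l_i}-C_3\le F(Q)\le C_2\sum_{i=1}^m|Q^i|^{2l_i}+C_3,\\
|\nabla^2F(Q)|\le C_2\sum_{i=1}^m|Q^i|^{2l_i-\epsilon}+C_3.
\end{gather*}
\end{hyp}

\begin{hyp}\label{A2}
The matrix $\sigma$ has rank $m$.
\end{hyp}

Assumption \ref{A1} is in force from now on. We fix any $h_0\in(0,T/2]$ with $Kh_0^2<4$,
and always take $h\le h_0$. For $x=(P,Q)$, set
\[
V(x)=\Big(\tfrac12|P|^2+F(Q)+C_3+1\Big)^{1/2}\ge1,\qquad
\theta=2-\frac{\epsilon}{\max_il_i}\in[0,2).
\]
The function $V^2$ is comparable to the convex function $1+|P|^2+\sum_i|Q^i|^{2l_i}$.
Hence $V$ has polynomial growth and, for $\tau\in[0,1]$,
\begin{equation}\label{V}
\begin{gathered}
|x|\le CV(x),\qquad |\nabla^2F(Q)|\le CV(x)^\theta,\\
V\big(x+\tau(x'-x)\big)\le C\max\{V(x),V(x')\}.
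\end{gathered}
\end{equation}

\section{Stochastic Langevin equation}\label{S3}

With $b(x)=(-vP-\nabla F(Q),P)$ and $\Sigma=\binom{\sigma}{0}$, equation \eqref{SDE} reads
\begin{equation}\label{exact}
X(t)=X_0+\int_0^tb(X(s))\,\ud s+\Sigma W_t.
\end{equation}
The only a priori estimate that we need for it is a Gaussian tail bound for $V$.

\begin{lem}\label{tail}
Equation \eqref{SDE} has a unique solution on $[0,T]$, and
\[
\mathbb P\Big(\sup_{t\le T}V(X(t))>V(X_0)+|\sigma|^2T+r\Big)\le e^{-cr^2},\qquad r>0.
\]
\end{lem}

\begin{proof}
Since $b$ is locally Lipschitz, there is a unique solution up to an explosion time.
We have $\nabla_PV=P/(2V)$, so that $|\nabla_PV|\le1$, and
$\nabla_P^2V=I/(2V)-PP^\top/(4V^3)\le I$.
The derivative of $V$ along the Hamiltonian field $(-\nabla F(Q),P)$ is zero,
and along the friction field $(-vP,0)$ it is nonpositive. By It\^o's formula,
\begin{equation}\label{ito}
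\ud V(X(t))\le|\sigma|^2\,\ud t+\ud M_t,\qquad \ud\langle M\rangle_t\le|\sigma|^2\,\ud t,
\end{equation}
where $M_t=\int_0^t\nabla_PV(X(s))^\top\sigma\,\ud W_s$. In view of \eqref{V}, this excludes explosion.
The exponential martingale inequality gives $\mathbb P(\sup_{t\le T}M_t>r)\le e^{-cr^2}$,
and the claim follows.
\end{proof}

\section{Splitting AVF scheme}\label{S4}

In this section, we rewrite \eqref{AVF} as an explicit recursion and bound it in $\DD^\infty$.
Given $x=(P,Q)$, the first two lines of \eqref{AVF} ask for $f\in\R^m$ such that
\begin{equation}\label{step}
f=\int_0^1\nabla F\big(Q+\tau(\bar Q-Q)\big)\,\ud\tau,\qquad
\bar P=P-hf,\qquad \bar Q=Q+hP-\frac{h^2}2f.
\end{equation}
As in \cite{CHS}, we use the symmetric matrices
\[
F_1=\int_0^1\tau\,\nabla^2F\big(Q+\tau(\bar Q-Q)\big)\ud\tau,\quad
F_2=\int_0^1(1-\tau)\nabla^2F\big(Q+\tau(\bar Q-Q)\big)\ud\tau.
\]

\begin{lem}\label{onestep}
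For $h\in[0,h_0]$, the system \eqref{step} has a unique solution $f=f_h(x)$.
It is smooth in $(h,x)$, and it has polynomial growth in $x$, uniformly in $h$,
as does each of its derivatives in $(h,x)$. Moreover,
\[
V(\bar P,\bar Q)=V(x),\qquad |F_1|+|F_2|+|\nabla f_h(x)|\le CV(x)^\theta.
\]
\end{lem}

\begin{proof}
The map $f\mapsto f-\int_0^1\nabla F\big(Q+\tau(hP-\frac{h^2}2f)\big)\ud\tau$ has the symmetric Jacobian
\begin{equation}\label{jac}
I+\tfrac{h^2}2F_1\ge\big(1-\tfrac14Kh_0^2\big)I.
\end{equation}
It is therefore the gradient of a strongly convex function and has exactly one zero,
which is smooth in $(h,x)$ by the implicit function theorem. The energy is conserved, because
\[
F(\bar Q)-F(Q)=f\cdot(\bar Q-Q)=\tfrac12\,hf\cdot(P+\bar P)=\tfrac12\big(|P|^2-|\bar P|^2\big).
\]
By \eqref{V}, it follows that $|F_1|+|F_2|\le CV(x)^\theta$ and $|\bar Q|\le CV(x)$.
In particular $f$ has polynomial growth.
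Denoting a directional derivative in $x$ by a dot, we get from \eqref{step}
\begin{equation}\label{dot}
\dot f=F_2\dot Q+F_1\dot{\bar Q},\qquad\text{that is,}\qquad
\big(I+\tfrac{h^2}2F_1\big)\dot f=(F_1+F_2)\dot Q+hF_1\dot P.
\end{equation}
Together with \eqref{jac}, this bounds $\nabla f_h$.
More generally, every derivative of $f$ in $(h,x)$ equals $(I+\frac{h^2}2F_1)^{-1}$ times the
$\tau$-integral of a polynomial in $\tau,h,P$, in derivatives of $f$ of lower order, and in
derivatives of $F$ at $Q+\tau(\bar Q-Q)$. Polynomial growth follows by induction on the order.
\end{proof}

Define
\[
b_h(x)=\Big(-\frac{1-e^{-vh}}hP-e^{-vh}f_h(x),\ P-\frac h2f_h(x)\Big),
\]
which extends smoothly to $h=0$ with $b_0=b$.
By Lemma \ref{onestep} and the mean value theorem in $h$,
\begin{equation}\label{bh}
b_h\ \text{ and }\ \frac{b_h-b}h\ \text{ are bounded in }C_p^\infty,\qquad
|\nabla b_h|+|\nabla b|\le CV^\theta.
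\end{equation}
The scheme is $X_{n+1}=X_n+hb_h(X_n)+(\xi_n,0)$. Thus $X_n$ is a $C_p^\infty$ function of
$\xi_0,\dots,\xi_{n-1}$, and it belongs to $\DD^\infty$.
Writing $\underline s=t_j$ and $\overline s=t_{j+1}$ for $s\in[t_j,t_{j+1})$, we have
\begin{equation}\label{summed}
X_n=X_0+h\sum_{j<n}b_h(X_j)+\int_0^{t_n}e^{-v(\overline s-s)}\Sigma\,\ud W_s.
\end{equation}

\subsection{Exponential integrability}
All pathwise bounds below are expressed through the random variable
\[
R=R_h=\max\Big\{\sup_{t\le T}V(X(t)),\ \max_{n\le N}V(X_n)\Big\}.
\]

\begin{lem}\label{expint}
For every $\lambda>0$, we have $\sup_h\E\big[R^\lambda+\exp(\lambda R^\theta)\big]<\infty$.
In particular, $X_n=\cO_0(1)$ and $X(t)=\cO_0(1)$.
\end{lem}

\begin{proof}
A step of the scheme first replaces $X_n$ by $(\bar P_{n+1},Q_{n+1})$, which is a function of $X_n$
and has the same value of $V$. It then runs $\ud P=-vP\,\ud t+\sigma\,\ud W_t$, $\ud Q=0$ on $[t_n,t_{n+1}]$.
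Inequality \eqref{ito} holds for this equation too, since the Hamiltonian field contributed nothing to it.
Summing over the steps, we see that $\max_nV(X_n)$ obeys the tail bound of Lemma \ref{tail}.
Hence $\mathbb P(R>C+r)\le2e^{-cr^2}$, which suffices because $\theta<2$.
\end{proof}

\subsection{Regularity in Malliavin sense}
The following Gronwall lemma will be applied to the scheme here and to its error in Section \ref{S5}.

\begin{lem}\label{gronwall}
Let $k\ge0$ and let $E$ be a separable Hilbert space. Let $A_n=\cO_k(1)$ be random $2m\times2m$
matrices with $|A_n|\le CR^\theta$, and let $r_n=\cO_k(\rho)$ take values in $\R^{2m}\otimes E$. If
\begin{equation}\label{linear}
e_n=r_n+h\sum_{j<n}A_je_j,\qquad 0\le n\le N,
\end{equation}
then $e_n=\cO_k(\rho)$.
\end{lem}

\begin{proof}
We use induction on $k$, for all $E$ simultaneously. With $\Lambda=CR^\theta$,
the discrete Gronwall inequality gives
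\begin{equation}\label{pathwise}
|e_n|\le|r_n|+\Lambda e^{\Lambda T}\,h\sum_{j<N}|r_j|.
\end{equation}
The case $k=0$ follows from Lemma \ref{expint} and H\"older's inequality.
Let $k\ge1$. The finite recursion \eqref{linear} shows that $e_n\in\DD^{k,p}$ for all $p$, and
\[
De_n=\Big(Dr_n+h\sum_{j<n}(DA_j)e_j\Big)+h\sum_{j<n}A_j\,De_j.
\]
By the induction hypothesis $e_j=\cO_{k-1}(\rho)$, so the term in parentheses is $\cO_{k-1}(\rho)$.
The induction hypothesis for $E\otimes\HH$ now gives $De_n=\cO_{k-1}(\rho)$.
\end{proof}

\begin{lem}\label{reg}
$X_n=\cO_\infty(1)$.
\end{lem}

\begin{proof}
By \eqref{summed}, $e_n=DX_n$ satisfies \eqref{linear} with $A_j=\nabla b_h(X_j)$ and with
bounded deterministic $r_n\in\R^{2m}\otimes\HH$.
If $X_n=\cO_k(1)$, then \eqref{bh} and Lemma \ref{gronwall} give $DX_n=\cO_k(1)$, so that
$X_n=\cO_{k+1}(1)$. The induction starts from Lemma \ref{expint}.
\end{proof}

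\section{Strong convergence}\label{S5}

In this section, we obtain the rate one in every Malliavin--Sobolev norm.
Theorem \ref{strong} is the case of derivatives of order zero.

\begin{tho}\label{conv}
Let Assumption \ref{A1} hold. Then $X(t)=\cO_\infty(1)$ and $X_n-X(t_n)=\cO_\infty(h)$.
\end{tho}

\begin{proof}
\textit{Step 1: if $X(t)=\cO_k(1)$, then $e_n:=X_n-X(t_n)=\cO_k(h)$.}
Subtracting \eqref{exact} from \eqref{summed}, we obtain \eqref{linear} with
$A_j=\int_0^1\nabla b(X(t_j)+\tau e_j)\,\ud\tau$ and
\begin{align*}
r_n={}&h\sum_{j<n}(b_h-b)(X_j)+\int_0^{t_n}\big(e^{-v(\overline s-s)}-1\big)\Sigma\,\ud W_s\\
&-\int_0^{t_n}\big(b(X(s))-b(X(\underline s))\big)\,\ud s.
\end{align*}
By \eqref{V}, \eqref{bh} and Lemma \ref{reg}, we have $|A_j|\le CR^\theta$ and $A_j=\cO_k(1)$,
and the first two terms of $r_n$ are $\cO_\infty(h)$. For the third term, equation \eqref{SDE} gives
\[
Q(s)-Q(\underline s)=\cO_k(h),\qquad P(s)-P(\underline s)=\sigma(W_s-W_{\underline s})+\cO_k(h).
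\]
Since $P$ enters $b$ linearly with constant coefficients, it follows that
\[
b(X(s))-b(X(\underline s))=\binom{-v\sigma}{\sigma}(W_s-W_{\underline s})+\cO_k(h).
\]
Finally, integration by parts on each step shows that
\[
\int_0^{t_n}(W_s-W_{\underline s})\,\ud s=\int_0^{t_n}(\overline s-s)\,\ud W_s=\cO_\infty(h).
\]
Thus $r_n=\cO_k(h)$, and Lemma \ref{gronwall} gives $e_n=\cO_k(h)$.

\textit{Step 2: the hypothesis of Step 1 holds for every $k$.}
It holds for $k=0$ by Lemma \ref{expint}. Hence, for each $t$, we have
$X_{\lfloor t/h\rfloor}\to X(t)$ in every $L^p$ as $h\to0$.
Lemma \ref{reg} and (M1) then yield $X(t)=\cO_\infty(1)$.
\end{proof}

\begin{rem}
The proof writes $r_n$ as a Wiener integral over $[0,t_n]$ with integrand of size $h$, plus the
integral over $[0,t_n]$ of an $\cO_0(h)$ process. By the inequalities of Doob and Minkowski,
$\|\max_n|r_n|\|_p\le Ch$. So \eqref{pathwise} also gives $\|\max_n|X_n-X(t_n)|\|_p\le Ch$,
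where \cite[Corollary 5.4]{CHS} has $Ch^\delta$ for each $\delta<1$.
\end{rem}

\section{Convergence in probability density function}\label{S6}

It remains to show that $X_N$ and $X(T)$ are non-degenerate, uniformly in $h$,
and to pass from Theorem \ref{conv} to their delta functions.

\subsection{Uniform non-degeneracy}

\begin{tho}\label{nondeg}
Let Assumptions \ref{A1} and \ref{A2} hold. Then, almost surely,
\begin{equation}\label{lower}
\gamma_{X_N}\ge cR^{-2\theta}I.
\end{equation}
Moreover, $\gamma_{X_N}^{-1}=\cO_0(1)$ and $\gamma_{X(T)}^{-1}=\cO_0(1)$.
\end{tho}

\begin{proof}
Fix $\omega$, and let $F_{1,n},F_{2,n}$ be the matrices $F_1,F_2$ at $x=X_n$.
Recall that $X_n$ is a smooth function of $\xi_0,\dots,\xi_{n-1}$. By the chain rule and \eqref{dot},
for all $u\in\HH$ the vectors $(\dot P_n,\dot Q_n)=\langle DX_n,u\rangle_\HH$ satisfy
$\dot P_0=\dot Q_0=0$ and, for $n<N$,
\begin{align}
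\dot f_n&=F_{2,n}\dot Q_n+F_{1,n}\dot Q_{n+1},\label{L1}\\
\dot Q_{n+1}&=\dot Q_n+h\dot P_n-\tfrac{h^2}2\dot f_n,\label{L2}\\
\dot P_{n+1}&=e^{-vh}(\dot P_n-h\dot f_n)+\int_{t_n}^{t_{n+1}}e^{-v(t_{n+1}-s)}\sigma u(s)\,\ud s.\label{L3}
\end{align}
By \eqref{jac}, this system has only one solution for a given $u$.

Let $a=(a_1,a_2)\in\R^m\times\R^m$ be a unit vector. We construct $u$ for which the solution ends at $a$.
Put
\[
\varphi(t)=t(t-h)\big(c_0+c_1(t-T)\big),\qquad
c_0=\frac{a_2}{T(T-h)},\quad c_1=\frac{a_1-(2T-h)c_0}{T(T-h)}.
\]
Then $\varphi(0)=\varphi(h)=0$, $\varphi(T)=a_2$ and $\varphi'(T)=a_1$.
Since $h\le T/2$, the functions $\varphi,\varphi',\varphi''$ are bounded on $[0,T]$ by a constant
depending only on $T$.

Set $\dot Q_n=\varphi(t_n)$ for $n\le N$. For $n<N$, define $\dot f_n$ by \eqref{L1} and then
$\dot P_n$ by \eqref{L2}, and set $\dot P_N=a_1$. As $\dot Q_0=\dot Q_1=0$, we get $\dot P_0=0$.
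Lemma \ref{onestep} and Taylor's formula give
\[
|\dot f_n|\le CR^\theta\quad(n<N),\qquad |\dot P_n-\varphi'(t_n)|\le ChR^\theta\quad(n\le N).
\]
Hence $z_n:=\dot P_{n+1}-e^{-vh}(\dot P_n-h\dot f_n)$ satisfies $|z_n|\le ChR^\theta$.
The remaining equation \eqref{L3} holds with
\[
u(s)=h^{-1}e^{v(t_{n+1}-s)}\sigma^\top(\sigma\sigma^\top)^{-1}z_n,\qquad s\in[t_n,t_{n+1}).
\]
By uniqueness $\langle DX_N,u\rangle_\HH=a$, while $|u|_\HH\le CR^\theta$.
The Cauchy--Schwarz inequality gives
\[
1=\langle a^\top DX_N,u\rangle_\HH^2\le(a^\top\gamma_{X_N}a)\,|u|_\HH^2
\le CR^{2\theta}\,a^\top\gamma_{X_N}a,
\]
which is \eqref{lower}. By Lemma \ref{expint}, $\gamma_{X_N}^{-1}=\cO_0(1)$.
By Theorem \ref{conv}, $\gamma_{X_N}\to\gamma_{X(T)}$ almost surely along a subsequence.
Fatou's lemma, applied to $\lambda_{\min}(\gamma_{X_N})^{-p}$, proves the last assertion.
\end{proof}

\subsection{Comparison of Donsker's delta functions}
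The next result is that of \cite{HW96}, in the form quoted in
\cite[Proposition 2.3 and Remark 2.4]{CHS}. Our proof combines the usual comparison of
integration by parts weights (see e.g.\ \cite{BC14}) with a Littlewood--Paley decomposition.

\begin{pro}\label{compare}
Let $Y,Z=\cO_\infty(1)$ be $\R^{2m}$-valued, with $Y-Z=\cO_\infty(h)$ and
$\gamma_Y^{-1},\gamma_Z^{-1}=\cO_0(1)$. Then, for $\alpha,\beta,p,q$ as in Theorem \ref{main},
\[
\sup_{y\in\R^{2m}}\big\|(1-\Delta)^{\beta/2}\delta_y\circ Y-(1-\Delta)^{\beta/2}\delta_y\circ Z\big\|_{-\alpha,p}\le Ch.
\]
\end{pro}

\begin{proof}
Choose $p<p_1<p_2$ so close to $p$ that
\[
\kappa:=\beta+1+2m(1-1/p_2)<\alpha,
\]
and let $q_1\in(1,q)$ be the conjugate exponent of $p_1$.

\textit{Step 1: integration by parts.} For $G\in\DD^\infty$, put
\[
U_i^Y=\sum_j(\gamma_Y^{-1})_{ij}DY^j,\qquad H_i^YG=D^*(GU_i^Y),\qquad J_Y=1-\sum_i(H_i^Y)^2,
\]
and likewise for $Z$. Let $g$ be smooth and bounded with bounded derivatives.
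Since $\partial_ig(Y)=\langle D(g(Y)),U_i^Y\rangle_\HH$, we have $\E[G\,\partial_ig(Y)]=\E[g(Y)H_i^YG]$.
Therefore, for every integer $k\ge0$,
\begin{equation}\label{ibp}
\E\big[G\,((1-\Delta)^kg)(Y)\big]=\E\big[g(Y)\,J_Y^kG\big].
\end{equation}
By (M3) and induction, $\gamma_Y^{-1},\gamma_Z^{-1}=\cO_\infty(1)$, and so
$\gamma_Y^{-1}-\gamma_Z^{-1}=\gamma_Y^{-1}(\gamma_Z-\gamma_Y)\gamma_Z^{-1}=\cO_\infty(h)$.
Hence $U_i^Y,U_i^Z=\cO_\infty(1)$ and $U_i^Y-U_i^Z=\cO_\infty(h)$.
By (M2) and H\"older's inequality, the operators $H_i^Y$, $H_i^Z$ and $h^{-1}(H_i^Y-H_i^Z)$ are bounded
from $\DD^{l+1,r'}$ to $\DD^{l,r}$, uniformly in $h$, for integers $l\ge0$ and $1<r<r'<\infty$.
Now $J_Y^k$ is a linear combination of products of at most $2k$ operators $H_i^Y$.
Replacing $Y$ by $Z$ in one factor at a time, we get
\begin{equation}\label{weights}
\|J_Y^kG\|_{q_1}\le C\|G\|_{2k,q},\qquad \|(J_Y^k-J_Z^k)G\|_{q_1}\le Ch\|G\|_{2k,q}.
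\end{equation}
With $G=1$ and $g(x)=e^{\mathrm i\zeta\cdot x}$, formula \eqref{ibp} yields
$|\E e^{\mathrm i\zeta\cdot Y}|\le C(1+|\zeta|^2)^{-k}$. Taking $k>m$, we see that $Y$ has a density
bounded uniformly in $h$. The same holds for $Z$.

\textit{Step 2: dyadic pieces.}
Take a real even $\chi\in C_c^\infty(\R^{2m})$ equal to $1$ near $0$. Let $\chi_0=\chi$ and
$\chi_j(\zeta)=\chi(2^{-j}\zeta)-\chi(2^{1-j}\zeta)$ for $j\ge1$.
For integers $j,k\ge0$, let $g_{j,k}$ be the Schwartz function with Fourier transform
$e^{-\mathrm i\zeta\cdot y}(1+|\zeta|^2)^{\beta/2-k}\chi_j(\zeta)$. Then
\begin{equation}\label{LP}
g_{j,0}=(1-\Delta)^kg_{j,k},\qquad
\sum_{j\ge0}g_{j,0}=(1-\Delta)^{\beta/2}\delta_y\quad\text{in }\mathcal S'(\R^{2m}).
\end{equation}
Fix $k$; the constants below do not depend on $j$. By scaling,
\[
g_{j,k}(x)=2^{j(\beta-2k+2m)}\psi_j\big(2^j(x-y)\big),
\]
where $\hat\psi_j(\zeta)=(4^{-j}+|\zeta|^2)^{\beta/2-k}(\chi(\zeta)-\chi(2\zeta))$ for $j\ge1$.
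These Fourier transforms are supported in a fixed annulus, and each of their derivatives is bounded
uniformly in $j$. Thus $\{\psi_j\}_{j\ge0}$ is bounded in the Schwartz space.
With $w(x)=(1+|x|)^{-2m-1}$, it follows that
\[
|\psi_j(x)|\le Cw(x),\qquad|\psi_j(x)-\psi_j(x')|\le C|x-x'|\big(w(x)+w(x')\big).
\]
The second bound comes from the mean value theorem if $|x-x'|\le1$, and from the first bound otherwise.
Since the densities are bounded, $w(2^j(Y-y))$ and $w(2^j(Z-y))$ have $L^{p_2}$ norms at most
$C2^{-2mj/p_2}$. H\"older's inequality and $Y-Z=\cO_0(h)$ now give
\begin{equation}\label{pieces}
\|g_{j,k}(Z)\|_{p_1}\le C2^{j(\kappa-1-2k)},\qquad
\|g_{j,k}(Y)-g_{j,k}(Z)\|_{p_1}\le Ch\,2^{j(\kappa-2k)}.
\end{equation}

\textit{Step 3: summation.}
Put $\Xi_j=g_{j,0}(Y)-g_{j,0}(Z)$. By \eqref{ibp} and \eqref{LP}, for $G\in\DD^\infty$,
\[
\E[G\,\Xi_j]=\E\big[(g_{j,k}(Y)-g_{j,k}(Z))\,J_Y^kG\big]+\E\big[g_{j,k}(Z)\,(J_Y^k-J_Z^k)G\big].
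\]
From \eqref{weights}, \eqref{pieces} and the duality in (M4), we obtain
$\|\Xi_j\|_{-2k,p}\le Ch\,2^{j(\kappa-2k)}$ for each integer $k\ge0$.
Interpolating by \eqref{moment} when $\alpha$ is not an even integer, we arrive at
\[
\|\Xi_j\|_{-\alpha,p}\le Ch\,2^{j(\kappa-\alpha)}.
\]
Since $\kappa<\alpha$, the series $\sum_j\Xi_j$ converges in $\DD^{-\alpha,p}$, and its sum has norm
at most $Ch$, uniformly in $y$. By \eqref{LP} and the continuity of Watanabe's composition, this sum is
$(1-\Delta)^{\beta/2}\delta_y\circ Y-(1-\Delta)^{\beta/2}\delta_y\circ Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{reg} and Theorems \ref{conv} and \ref{nondeg},
Proposition \ref{compare} applies to $Y=X_N$ and $Z=X(T)$.
\end{proof}

\begin{rem}
Let $p_T^N$ and $p_T$ be the densities of $X_N$ and $X(T)$.
They are smooth, by the decay of the characteristic functions in Step 1.
Pairing the estimate of Theorem \ref{main} with $G=1$ gives
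$\sup_y|(1-\Delta)^{\beta/2}(p_T^N-p_T)(y)|\le Ch$ for every $\beta\ge0$.
\end{rem}

\end{document}
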